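\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=29mm,headheight=14pt,headsep=18pt]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Bclass}{\mathscr B}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}

\title[Resolutions of balanced spaces and residues]
{Resolutions of balanced spaces and residues along arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

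\begin{document}

\begin{abstract}
Fu and Xia showed that all resolutions of a compact reduced balanced space of pure dimension $n\geq2$ carry balanced metrics. We give a short proof using only Michelsohn's criterion and textbook facts. A current obstructing balancedness on a resolution has nonnegative residues along holomorphic arcs. Under a local projection to $\C^n$, the residues along the lifts of an arc add up to zero, and this forces the current to vanish. The argument does not use the negativity lemma, the support theorem for $\partial\dbar$-closed currents, or the invariance of balancedness under modifications. It treats normal, non-normal and reducible spaces at once, and it applies unchanged to generically finite maps.
\end{abstract}

\maketitle
\thispagestyle{plain}

\section{Introduction}

A complex manifold of dimension $n\geq2$ is called balanced when it has a Hermitian form $\omega$ with
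\[
\dd\omega^{n-1}=0.
\]
By an observation of Michelsohn~\cite{Michelsohn}, any smooth, closed, strictly positive $(n-1,n-1)$-form equals $\omega^{n-1}$ for such an $\omega$. This suggests two notions for singular spaces, both due to Fu--Meng--Xia~\cite{FMX}. A reduced space of pure dimension $n$ is \emph{balanced} if it carries a smooth, closed, strictly positive $(n-1,n-1)$-form. A compact reduced space lies in the class $\Bclass$ if one of its resolutions is a balanced manifold.

Our purpose is to give a simpler proof of the following theorem, which links the two notions.

\begin{theorem}[Fu--Xia {\cite[Theorem~1.1]{FX}}]\label{thm:main}
If $X$ is a compact reduced balanced space of pure dimension $n\geq2$ and $\pi:M\to X$ is any resolution of singularities, then $M$ carries a balanced metric. Hence $X$ lies in $\Bclass$.
\end{theorem}

Special cases were proved in~\cite[Section~4]{FMX}, and we begin in the same way as~\cite{FMX,FX}. By Michelsohn's criterion, one must show that a positive current of the form
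\[
T=(\dd S)^{1,1}
\]
on $M$ is zero. Such a current annihilates the pullback of the balanced form of $X$.

From this point, Fu--Xia use the support theorem of Alessandrini--Bassanelli~\cite{AB-currents} to write $T$ as a divisor. They show that the divisor is exceptional over the normalization, and then remove it with the analytic version of the negativity lemma of birational geometry. This is done on a resolution that is projective over the normalization. The other resolutions are reached by desingularizing a graph and applying both directions of the Alessandrini--Bassanelli modification theorem~\cite{AB-modifications}.

We replace all of these steps by one local argument, which works with $S$ instead of $T$. We arrange that $S$ is smooth outside $\Supp T$, and to a germ of a holomorphic curve $c$ we attach the residue
\[
\Res_cS=\int_{|\zeta|=r}c^*S .
\]
Convolution and Stokes' theorem show that the residues are nonnegative, and that $T=0$ if they all vanish. Now let $f$ be the composition of $\pi$ with a finite local projection of $X$ to $\C^n$. Strict positivity of the balanced form gives $f_*T=0$. If $c_1=c,c_2,\ldots,c_k$ are the lifts of $f\circ c$, after a ramified change of parameter, then
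\[
\sum_{j=1}^k\Res_{c_j}S=\Res_{f\circ c}f_*S=0 .
\]
No term is negative, so all of them are zero.

The model for this computation is classical. For a divisor, the residue is a local intersection number computed by the argument principle, and the identity above is the projection formula. For modifications of \emph{manifolds}, vanishing theorems for components of boundaries supported on the exceptional set are due to Alessandrini--Bassanelli~\cite{AB-currents,AB-metric,AB-modifications}; see~\cite[Section~4]{Alessandrini} for an account. They are the closest precedents for Proposition~\ref{prop:direct-image} below.

Besides Michelsohn's criterion, we use the Hodge decomposition, elliptic regularity, and the basic theory of analytic sets, including local parametrization and Remmert's proper mapping theorem. Hironaka's theorem enters only in the last sentence of Theorem~\ref{thm:main}, which requires that some resolution exist.

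Section~\ref{sec:preliminaries} fixes conventions and chooses $S$. Section~\ref{sec:residues} establishes the two properties of residues, and Section~\ref{sec:direct-images} applies them to direct images. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Positive currents and their primitives}\label{sec:preliminaries}

Manifolds have pure dimension but may be disconnected. Our conventions for forms on a reduced space $X$ are those of~\cite{FMX,FX}. Thus a smooth form is locally the restriction of a smooth form on an open set $V\subset\C^N$ in which a piece of $X$ is embedded, and holomorphic pullback commutes with $\dd$.

For real $(n-1,n-1)$-forms on a manifold of any dimension, we write $\varphi\leq\psi$ if $\psi-\varphi$ is nonnegative on each complex $(n-1)$-plane in each tangent space. Holomorphic pullback preserves this relation. A form $\Omega$ of this bidegree on $X$ is \emph{strictly positive} if its local representatives $\Omega_V$ can be chosen positive on each complex $(n-1)$-plane. On an $n$-dimensional manifold, the product of a positive $(1,1)$-current with an $(n-1,n-1)$-form $\varphi\geq0$ is a positive measure. A positive $(1,1)$-current whose diagonal coefficients vanish in a chart is zero there. For these two facts, see~\cite[Chapter~III, \S1]{Demailly}.

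\begin{definition}
A \emph{primitive} of a real $(1,1)$-current $T$ on a complex manifold is a real current $S$ of degree one such that
\[
T=(\dd S)^{1,1}=\dbar S^{1,0}+\partial S^{0,1}.
\]
\end{definition}

The currents that have a primitive are the $(1,1)$-components of boundaries.

\begin{theorem}[Michelsohn's criterion {\cite[Theorem~4.7]{Michelsohn}}]\label{thm:michelsohn}
A compact complex manifold of dimension at least two is balanced exactly when every positive $(1,1)$-current on it that has a primitive is zero.
\end{theorem}

\begin{lemma}\label{lem:primitive}
If a real $(1,1)$-current $T$ on a compact complex manifold $M$ has a primitive, then it has one that is smooth on $M\setminus\Supp T$.
\end{lemma}
\begin{proof}
Fix a Riemannian metric and a primitive $S$. By the Hodge decomposition for currents~\cite[Chapter~V]{deRham}, we may subtract an exact real current from $S$ and assume that $\dd^*S=0$. The $(2,0)$-current $h=\partial S^{1,0}$ satisfies
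\[
\dbar h=-\partial\dbar S^{1,0}=-\partial T,
\qquad
\dd S=h+T+\overline h .
\]
On $M\setminus\Supp T$, it follows that $h$ is holomorphic and that $\dd S$ is smooth. Hence $(\dd\dd^*+\dd^*\dd)S=\dd^*\dd S$ is smooth there, and so is $S$ by elliptic regularity.
\end{proof}

\section{Residues detect positive currents}\label{sec:residues}

In this section, $W$ is a complex manifold of dimension $n$, and $A\subset W$ is a nowhere dense analytic subset. We assume that $T$ is a positive $(1,1)$-current supported in $A$, and that $S$ is a primitive of $T$ which is smooth on $W\setminus A$.

An \emph{arc} is a holomorphic germ $c:(\C,0)\to W$ whose image is not contained in $A$. It maps a small punctured disc into $W\setminus A$. There the form $c^*S$ is smooth, and
\[
\dd(c^*S)=c^*T=0,
\]
because forms of type $(2,0)$ and $(0,2)$ pull back to zero on a curve. The \emph{residue}
\[
\Res_cS:=\int_{|\zeta|=r}c^*S
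\]
is therefore independent of the small radius $r>0$. Replacing $c(\zeta)$ by $c(\zeta^m)$ multiplies it by $m$. For example, if $T$ is the divisor of a holomorphic function $g$ and $S=\frac{\ii}{2\pi}(\dbar-\partial)\log|g|$, then $\Res_cS$ is the order of $g\circ c$ at $0$.

\begin{lemma}\label{lem:residues}
Every arc $c$ satisfies $\Res_cS\geq0$. All the residues vanish if and only if $T=0$.
\end{lemma}
\begin{proof}
The assertions are local, so let $W$ be open in $\C^n$. Let $\rho_\varepsilon\geq0$ be a standard mollifier supported in the ball of radius $\varepsilon$. Then $S_\varepsilon=S*\rho_\varepsilon$ and $T_\varepsilon=T*\rho_\varepsilon$ are smooth, and $(\dd S_\varepsilon)^{1,1}=T_\varepsilon\geq0$.

Let $\Delta$ be the unit disc, and consider a holomorphic map $c$ from a neighborhood of $\overline\Delta$ to $W$ such that $c(\partial\Delta)$ misses $A$. Choose $\delta>0$ so that the translates $c+t$, for $t\in\C^n$ with $|t|\leq2\delta$, have the same properties. The function
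\[
I(t)=\int_{\partial\Delta}(c+t)^*S
\]
is continuous for $|t|\leq2\delta$. By the theorems of Fubini and Stokes,
\begin{equation}\label{eq:stokes}
(I*\rho_\varepsilon)(t)=\int_{\partial\Delta}(c+t)^*S_\varepsilon
=\int_\Delta(c+t)^*T_\varepsilon
\qquad(|t|<\delta,\ \varepsilon<\delta).
\end{equation}
Letting $\varepsilon\to0$ gives $I(0)\geq0$, with equality if $T=0$. Every residue has the form $I(0)$, after rescaling the parameter of the arc. Thus the residues are nonnegative, and they vanish if $T=0$.

Conversely, suppose that all residues vanish, and fix $x\in W$. Since $A$ is nowhere dense and analytic, we can choose affine coordinates centered at $x$ so that no coordinate axis lies in $A$ near $x$. Let $e_j$ be the $j$th basis vector, and take $c(\zeta)=r\zeta e_j$ with $r>0$ so small that the preceding paragraph applies. For $|t|\leq2\delta$, the disc $c+t$ meets $A$ in finitely many points, all interior. By Stokes' theorem, $I(t)$ is the sum of the residues at these points, so $I\equiv0$.

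The last integrand in~\eqref{eq:stokes} is continuous and nonnegative, and hence vanishes. Evaluating it at $\zeta=0$ gives
\[
(T_{j\bar j}*\rho_\varepsilon)(t)=0\qquad(|t|<\delta,\ \varepsilon<\delta).
\]
Therefore each diagonal coefficient $T_{j\bar j}$ vanishes near $x$, and so does $T$.
\end{proof}

\section{Currents with zero direct image}\label{sec:direct-images}

For a proper holomorphic map $f$ between manifolds of the same dimension, the direct image of a current $R$ is defined by $\langle f_*R,\varphi\rangle=\langle R,f^*\varphi\rangle$. It commutes with $\dd$ and preserves bidegrees. Where $f$ is an unramified covering, $f_*R$ is the sum of the pullbacks of $R$ by the local inverses of $f$.

\begin{proposition}\label{prop:direct-image}
Let $f:W\to B$ be a proper holomorphic map from an $n$-dimensional complex manifold to a ball in $\C^n$, with nowhere dense critical set. Let $T$ be a positive $(1,1)$-current on $W$ with a primitive $S$ that is smooth outside $\Supp T$. If $f_*T=0$, then $T=0$.
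\end{proposition}
\begin{proof}
The set $\Sigma$ of critical values of $f$ is analytic by Remmert's theorem, and nowhere dense by Sard's theorem. The analytic set $A=f^{-1}(\Sigma)$ is also nowhere dense, since $f$ is locally biholomorphic on a dense open set. The map $W\setminus A\to B\setminus\Sigma$ is a proper local biholomorphism, hence a covering of some finite degree $k$.

Over $B\setminus\Sigma$, the zero current $f_*T$ is locally a sum of positive currents, one from each sheet. Hence $\Supp T\subset A$. It follows that $S$ is smooth outside $A$, and that $f_*S$ is a primitive of the zero current which is smooth outside $\Sigma$. So Lemma~\ref{lem:residues} applies both to $S$ on $(W,A)$ and to $f_*S$ on $(B,\Sigma)$. It remains to prove that $\Res_cS=0$ for every arc $c$ in $W$.

Put $u=f\circ c$. After rescaling, $c$ is defined on $\Delta$, and $u$ maps $\Delta^*=\Delta\setminus\{0\}$ into $B\setminus\Sigma$. The monodromy of the covering along $u|_{\Delta^*}$ is a permutation of $k$ points. Replacing $c(\zeta)$ by $c(\zeta^{k!})$ makes it trivial, and only multiplies the residue by $k!$. Then $u|_{\Delta^*}$ has $k$ holomorphic lifts $c_1=c,c_2,\ldots,c_k:\Delta^*\to W\setminus A$, and
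\begin{equation}\label{eq:trace}
u^*f_*S=\sum_{j=1}^k c_j^*S\qquad\text{on }\Delta^*.
\end{equation}

Each lift extends holomorphically across $0$. Indeed, the graphs of the lifts make up the part over $\Delta^*$ of the analytic set
\[
\{(\zeta,w)\in\Delta\times W: f(w)=u(\zeta)\}.
\]
The closure of this part is therefore an analytic curve with no component in $\{0\}\times W$. It meets $\{0\}\times W$ in a finite set, because $f^{-1}(u(0))$ is compact. Since $f$ is proper, $c_j(\zeta)$ stays in a compact set as $\zeta\to0$. Its cluster set at $0$ is thus nonempty, connected and finite, that is, a single point. So $c_j$ extends continuously, and hence holomorphically, to an arc.

Integrating~\eqref{eq:trace} over a small circle and applying Lemma~\ref{lem:residues} on $B$, we get
\[
\sum_{j=1}^k\Res_{c_j}S=\Res_uf_*S=0 .
\]
By the same lemma on $W$, every term is nonnegative. Hence $\Res_cS=0$, as required.
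\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be a smooth, closed, strictly positive $(n-1,n-1)$-form on $X$. Let $T$ be a positive $(1,1)$-current on the compact manifold $M$ with a primitive $S$. By Theorem~\ref{thm:michelsohn}, we must show that $T=0$. By Lemma~\ref{lem:primitive}, we may take $S$ smooth outside $\Supp T$. Since $\pi^*\Omega\geq0$ is closed, the positive measure $T\wedge\pi^*\Omega$ has total mass
\begin{equation}\label{eq:mass}
\int_MT\wedge\pi^*\Omega=\langle\dd S,\pi^*\Omega\rangle=0 .
\end{equation}

Fix $x\in X$, and embed a neighborhood of $x$ in an open set $V\subset\C^N$ on which $\Omega$ has a strictly positive representative $\Omega_V$. The local parametrization theorem~\cite[\S3]{Chirka} provides a linear map $p:\C^N\to\C^n$, a neighborhood $U\Subset V$ of $x$ in $X$, and a ball $B\subset\C^n$ such that $p:U\to B$ is proper with finite fibers. Set
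\[
W=\pi^{-1}(U),\qquad f=p\circ\pi:W\longrightarrow B.
\]
The map $f$ is proper. Its restriction to a dense open subset of $W$ has discrete fibers, because this is true of $\pi$. By the constant rank theorem, its critical set is nowhere dense.

Let $\varphi$ be a real smooth $(n-1,n-1)$-form with compact support in $B$. Both $\overline U$ and the Grassmannian of complex $(n-1)$-planes in $\C^N$ are compact, so there is a constant $C>0$ with
\[
-C\,\Omega_V\leq p^*\varphi\leq C\,\Omega_V\qquad\text{at every point of }\overline U.
\]
Pulling back to $W$ and using~\eqref{eq:mass}, we obtain
\[
|\langle f_*T,\varphi\rangle|=\Bigl|\int_WT\wedge f^*\varphi\Bigr|
\leq C\int_WT\wedge\pi^*\Omega=0 .
\]
Thus $f_*(T|_W)=0$, and Proposition~\ref{prop:direct-image} shows that $T$ vanishes on $W=\pi^{-1}(U)$. As $x$ was arbitrary, $T=0$, and $M$ is balanced. Finally, $X$ has a resolution by Hironaka's theorem, so $X\in\Bclass$.
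\end{proof}

\begin{remark}
The proof uses only that $M$ is a compact complex manifold of dimension $n$, and that the restriction of the holomorphic map $\pi$ to a dense open set has discrete fibers. Hence every compact complex $n$-manifold with a generically finite holomorphic map to $X$ is balanced.

When $X$ is smooth, this reproves the half of the Alessandrini--Bassanelli theorem~\cite{AB-modifications} which passes from a compact balanced manifold to its smooth modifications. We neither use nor reprove the other half. The same is true of the linear independence of exceptional Aeppli classes~\cite[Proposition~5.1]{FX}, which concerns divisors with coefficients of arbitrary sign.
\end{remark}

\end{document}
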